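\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Entire solutions of a Monge-Amp\`ere equation on convex cones and the Liouville conjecture of Collins, Tong and Yau}
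\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We classify the convex solutions of the Monge-Amp\`ere equation of the generalized Calabi ansatz on an arbitrary convex cone, without any growth assumption. Up to affine functions, they are in bijection with an explicit cone of nonnegative quadratic forms. This settles the Liouville conjecture of Collins, Tong and Yau: it fails whenever the cone has a corner, and the solutions it omits form a finite dimensional family. We also prove the boundary expansion that the conjecture was meant to provide, at faces of every codimension.
\end{abstract}

\section{Introduction}
Much of the regularity theory of the Monge-Amp\`ere equation rests on Liouville theorems, beginning with the theorem of J\"orgens, Calabi and Pogorelov that an entire convex solution of $\det D^2u=1$ is quadratic. This paper is about the corresponding question for the boundary value problem
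\begin{equation}\label{eq:CTY}
\begin{cases}
\left(\sum_{i=1}^l\partial_i\vp\right)^k\det D^2\vp=1&\text{ in }\R_+^l\times\R^m\\
\sum_{i=1}^l\partial_i\vp=0&\text{ on }\partial(\R_+^l\times\R^m).
\end{cases}
\end{equation}
It comes from the search for complete Calabi-Yau metrics on the complement of a normal crossing anticanonical divisor. For $m=0$ it is the equation of the generalized Calabi ansatz of Collins and Li \cite{CL}, where $l$ is the number of components of the divisor and $k$ is the dimension of their intersection. The cases $m>0$ appear when a solution is magnified at a boundary point. They are also related to the optimal transport problem that governs intermediate complex structure limits \cite{Li}.

The homogeneous solution with $l=1$ gives the asymptotics of the Tian-Yau metrics \cite{TianYau}, and the one with $l=2$ was found in \cite{CL}. In general, homogeneity reduces \eqref{eq:CTY} to an equation on a simplex whose right-hand side involves both $v$ and $v^\star=\langle x,\nabla v\rangle-v$. Tong and Yau \cite{TongYau} discovered the variational structure of such equations (see also Klartag \cite{Klartag}). Collins, Tong and Yau \cite{CTY} then used a variational method to construct a homogeneous solution $\vp_{l,k}$ on $\R_+^l$ for every $l$. Other cones and densities are treated in \cite{CF,CFT}.

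Solutions that are not assumed homogeneous were classified for $l=1$ by Jhaveri and Savin \cite{JS}. Collins, Tong and Yau conjectured that the same picture holds for all $l$ \cite[Conjecture 1]{CTY}: every solution of \eqref{eq:CTY} should be the sum of an affine function, a positive definite quadratic form in the last $m$ variables, and a multiple of $\vp_{l,k}$.\footnote{In \cite{CTY} the indices of the quadratic term run from $1$ to $l$. This is incompatible with the boundary condition, and we read the term as in the known case $l=1$.} They singled this out as a key step towards the behavior of $\vp_{l,k}$ near the faces of higher codimension, and obtained that behavior in codimension one.

We show that the conjecture is false for every $l\geq2$, and we find all the solutions. Choose coordinates $x=(y,t)\in\R^{n-1}\times\R$ in which the derivative in \eqref{eq:CTY} is $\partial_t$. For a real number $k>0$ and a convex function $h:\R^{n-1}\to\R$, we consider convex solutions $\vp\in C^1(\Ob)\cap C^2(\Omega)$ of
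\begin{equation}\label{eq:main}
\begin{cases}
\vp_t^k\det D^2\vp=1&\text{ in }\Omega=\{t>h(y)\}\\
\vp_t=0&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Adding an affine function of $y$ to a solution gives another solution. We call a cone \emph{pointed} if its closure contains no line. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Suppose that $\Omega$ is a cone with vertex at the origin.
\begin{enumerate}
\item For every solution of \eqref{eq:main}, the limit
\[Q=\lim_{\lambda\to\infty}\lambda^{-2}\vp(\lambda y,\lambda t)\]
exists and is a nonnegative quadratic form in $y$ alone. It does not vanish on any line through the origin contained in $\Ob$.
\item Every such quadratic form comes from exactly one solution, up to an affine function of $y$.
\item Write $y=(y'',y')$ with $\ker Q=\{y''=0\}$, and put $x'=(y',t)$. Let $\Phi(x')$ be the homogeneous solution on the pointed cone $\Omega\cap\{y''=0\}$, and let $\alpha<2$ be its degree. Then for some $c>0$ and $b<1$,
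\[\vp=Q+c\,\Phi(x')+O\big((|y''|^2+|x'|^\alpha)^b\big)\quad\text{as }|x|\to\infty.\]
\end{enumerate}
\end{theorem}

For \eqref{eq:CTY} we have $n=l+m$, and the solutions form a family of dimension $n(n-1)/2$. The conjectured solutions are those for which $Q$ depends only on the last $m$ variables, a family of dimension $m(m+1)/2$. The two families agree only if $l=1$. In particular the conjecture becomes true if one assumes that $\vp=o(|x|^2)$ on $\R_+^l\times\{0\}$.

The first counterexamples can be checked by hand. If $n=2$, the partial Legendre transform $U(y,s)=\min_t(\vp(y,t)-ts)$ turns \eqref{eq:main} into the linear problem
\[U_{ss}+s^kU_{yy}=0\ \text{ for }s>0,\qquad -U_s(y,0)=h(y),\]
with $U$ convex in $y$. If $U_0$ corresponds to $\vp_{2,k}$, then
\[U_0+c\left(y^2-\frac{2s^{k+2}}{(k+1)(k+2)}\right)\]
is another solution for every $c>0$, and it has $Q=cy^2$. Theorem~\ref{thm:main} says that this linear superposition has an exact nonlinear counterpart in all dimensions, and that nothing else occurs.

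The additional solutions never arise by magnifying a solution at a fixed point. Thus the intended application of the conjecture survives.

\begin{theorem}\label{thm:boundary}
Let $\vp$ solve \eqref{eq:main}. Suppose that near $x_0\in\partial\Omega$ the domain coincides with $x_0+\R^m\times\cC$ in the coordinates $(y'',x')$, where $\cC$ is a pointed cone. Let $\Phi$ be the homogeneous solution on $\cC$, of degree $\alpha$. Then there are a positive definite form $Q$ and $c,\vartheta>0$ such that, as $x\to0$,
\[\vp(x_0+x)=\vp(x_0)+\nabla\vp(x_0)\cdot x+Q(y'')+c\,\Phi(x')+O\big((|y''|^2+|x'|^\alpha)^{1+\vartheta}\big).\]
\end{theorem}

The proofs have three ingredients. The first is a splitting theorem: a line in $\Ob$ splits off a quadratic factor. The second is a spectral gap for the linearized equation at a homogeneous solution. The third is an iteration that carries information from large scales to small ones.

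We use Caffarelli's centered sections \cite{Caf1}, the monotonicity formula of Collins and Tong \cite{CT}, and blow-up arguments in the manner of Simon \cite{Simon}. Tangential second derivative estimates and the Grushin operator already play a central role in \cite{JS}. The gap is a real analogue of the theorem of Conlon and Hein \cite{CH} on harmonic functions of subquadratic growth on Calabi-Yau cones. It comes from a third order identity in the tradition of Calabi \cite{Calabi} and Kolesnikov \cite{Kol}. The device of completing a square in the third derivatives by means of the equation for the inverse Hessian is one that we recall from the work on the logarithmic Brunn-Minkowski conjecture \cite{OAI}. No result of that work is used.

The paper is arranged as follows. Section~\ref{sec:sections} proves compactness of solutions, and Section~\ref{sec:split} proves the splitting theorem. Section~\ref{sec:linear} sets up the linearization and the iteration, and Section~\ref{sec:gap} proves the gap. Theorem~\ref{thm:main} is proved in Section~\ref{sec:class}. In Section~\ref{sec:CY} we prove Theorem~\ref{thm:boundary} and return to Calabi-Yau metrics.

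\section{Sections and compactness}\label{sec:sections}
In this section $h$ is any convex function. We write slopes as $p=(q,s)$, call a slope \emph{horizontal} if $s=0$, and put $\HH=\{s>0\}$ and $d\nu=s^kdp$ on $\HH$. The constants $c,C$ are positive. In this section and the next they depend only on $n$, $k$ and the radius of the ball under consideration.

A convex function $\vp:\R^n\to\R$, nondecreasing in $t$, is a \emph{weak solution} in an open set $\mathcal O$ if $\vp_t=0$ in $\mathcal O\setminus\Ob$ and
\[\nu(\partial\vp(E))=|E\cap\Omega|\quad\text{for all Borel sets }E\subset\mathcal O.\]
It is \emph{entire} if $\mathcal O=\R^n$. A solution of \eqref{eq:main}, extended to be independent of $t$ below $\Omega$, is the supremum of its tangent planes, and is an entire weak solution. Weak solutions are closed under locally uniform convergence of $\vp$ and $h$. The graph of a weak solution contains no line, since its slopes do not lie in a hyperplane.

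\subsection{Regularity}
\begin{lem}\label{lem:extend}
There are $\eps,K>0$, depending only on $n,k$, with the following property. Let $\vp$ be an entire weak solution, $\ell\leq\vp$ an affine function, and $v=\vp-\ell$. Then for $x_0,x_1\in\Ob$,
\[v(x_1+\eps(x_1-x_0))\leq K\max\{v(x_0),v(x_1)\}.\]
\end{lem}
\begin{proof}
For every $x_*\in\Ob$ and $\eta>0$ there is an affine function $\ell'$ with $\ell'(x_*)=v(x_*)+\eta$ such that $S=\{v<\ell'\}$ is bounded and has center of mass $x_*$ \cite{Caf1}. In a Euclidean norm for which $B_1(x_*)\subset S\subset B_C(x_*)$, we have Caffarelli's estimate
\begin{equation}\label{eq:alex}
\eta':=(\ell'-v)(x)\leq C\eta\dist(x,\partial S)^{1/n}\quad\text{for }x\in S.
\end{equation}
We recall why. Let $\bar p=(\bar q,\bar s)$ be the slope of $\ell+\ell'$. The set $\partial\vp(S)\subset\overline\HH$ contains the convex set $\bar p+\eta'(S-x)^\circ$. Hence $|S\cap\Omega|\geq c\bar s^k\eta'^n/\dist(x,\partial S)$. Taking $x=x_*$ shows that $B_{c\eta}(\bar p)\subset\overline\HH$, so that $s\leq C\bar s$ on $B_{C\eta}(\bar p)$. This last ball contains $\partial\vp(S')$, where $S'=(S+x_*)/2$. Since $\Omega$ is convex, $|S\cap\Omega|\leq2^n|S'\cap\Omega|\leq C\bar s^k\eta^n$, and \eqref{eq:alex} follows.

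Now parametrize the line so that $x_0,x_1$ are $0,1$, and let $M>\max\{v(0),v(1)\}$. Take $x_*=1-\theta$ with $\theta=1/(4n)$, and $\eta=2M$. Then $S$ meets the line in an interval $(a,b)$, and the distances from $x_*$ to $a$ and $b$ differ by a factor at most $n$. Since $\ell'\geq0$ at $a$ and $b$, we have $\ell'\leq3(n+1)M$ on $[a,b]$. So we are done if $b\geq1+\eps$.

Otherwise, for $\eps<\theta$ we have $a\geq0$. Thus $\ell'(a)<M$ and $\ell'$ is increasing. It follows that $(\ell'-v)(1)\geq M$ and $1<b<1+\eps$. For small $\eps$ this contradicts \eqref{eq:alex}.
\end{proof}

We use the notation
\begin{gather*}
\delta(x_0,x)=\vp(x)-\vp(x_0)-\nabla\vp(x_0)\cdot(x-x_0),\qquad S_\eta(x_0)=\{x\in\Ob:\delta(x_0,x)\leq\eta\},\\
\rho(x_0,x)=\delta(x_0,x)+\delta(x,x_0)=(x-x_0)\cdot(\nabla\vp(x)-\nabla\vp(x_0)).
\end{gather*}

\begin{prop}\label{prop:reg}
An entire weak solution is $C^1$ on $\R^n$, is real analytic in $\Omega$, and solves \eqref{eq:main}. Its gradient is a homeomorphism from $\Ob$ onto $\overline\HH$. Moreover
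\begin{gather}
c\rho\leq\delta\leq(1-c)\rho\quad\text{on }\Ob\times\Ob,\label{eq:Q}\\
\delta(x_0,x_0+(1+\eps)\xi)\leq K\delta(x_0,x_0+\xi)\quad\text{for }x_0\in\partial\Omega,\ \xi\in\R^n.\label{eq:doubling}
\end{gather}
\end{prop}
\begin{proof}
Let $x_i\in\Ob$ and $p_i\in\partial\vp(x_i)$. Apply Lemma~\ref{lem:extend} to the supporting plane at $x_0$ with slope $p_0$. By convexity,
\[\eps(p_1-p_0)\cdot(x_1-x_0)\leq K\big(\vp(x_1)-\vp(x_0)-p_0\cdot(x_1-x_0)\big).\]
Let $x_0\to x_1$ along a direction $\xi$ pointing into $\Omega$. The right side is $o(|x_1-x_0|)$, so $p_1\cdot\xi$ is the same for all $p_1\in\partial\vp(x_1)$. Thus $\vp$ is differentiable on $\Ob$, hence everywhere, and \eqref{eq:Q} holds. For \eqref{eq:doubling}, note that $\delta(x_0,\cdot)$ is nondecreasing in $t$ and constant in $t$ below $\Omega$. We may therefore raise $x_0+\xi$ to $\Ob$ and use Lemma~\ref{lem:extend}.

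Next, $\vp$ is strictly convex on $\Ob$. Suppose that a contact set $Z$ contains two points of $\Ob$. If the supporting plane has $s>0$, then $Z\subset\Omega$, and Lemma~\ref{lem:extend} prolongs the segment indefinitely. If $s=0$, the proof of \eqref{eq:doubling} shows that $Z$ is a cone about each of the two points. In both cases $Z$ contains a line, which is impossible.

By \eqref{eq:Q}, $\delta(x_0,\cdot)$ grows along segments in $\Ob$ issuing from $x_0$ at a rate between the powers $1+c$ and $C$. So $\vp$ is superlinear on $\Ob$, and the gradient is onto $\overline\HH$. Strict convexity also gives $\vp_t>0$ in $\Omega$. Interior regularity now follows from \cite{Caf2,Caf3} and elliptic theory.
\end{proof}

\subsection{Rescaling}
Let $x_0\in\partial\Omega$ and $\eta>0$. Let $\cT$ be a linear map with
\begin{equation}\label{eq:vol}
\cT e_n=re_n,\qquad r>0,\qquad(\det\cT)^2r^k=\eta^{n+k}.
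\end{equation}
Then $\hat\vp(x)=\eta^{-1}\delta(x_0,x_0+\cT x)$ is a solution on $\hat\Omega=\cT^{-1}(\Omega-x_0)$. We call it a \emph{rescaling of height} $\eta$. It is \emph{normalized} if $\hat\vp\leq1$ in $B_{1/C_0}$ and $\hat\vp\geq1$ in $\hat\Omega\setminus B_{C_0}$.

\begin{prop}\label{prop:compact}
For a suitable $C_0=C_0(n,k)$, a normalized rescaling exists for all $x_0$ and $\eta$. The set of normalized solutions is compact, with $h$ converging locally uniformly and $\vp$ converging in $C^1_{\rm loc}(\R^n)\cap C^\infty_{\rm loc}(\Omega)$.
\end{prop}
\begin{proof}
Ignore the last condition in \eqref{eq:vol} for the moment, so that $\hat\vp$ solves the equation with a constant $c_0$ on the right. Let $S$ be its section of height one. By John's lemma we can choose $\cT$ so that the convex hull of $S\cup(-S)$ lies between $B_1$ and $B_{\sqrt n}$.

Lemma~\ref{lem:extend} gives $\hat\vp\leq K$ on $-\eps S$, hence on $B_\eps$. By \eqref{eq:doubling} and \eqref{eq:Q},
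\[\hat\vp\leq C(1+|x|)^C\ \text{ on }\R^n,\qquad\hat\vp\geq c|x|^{1+c}\ \text{ on }\hat\Omega\setminus B_{\sqrt n}.\]
If $|y|\leq R$ and $t\geq C(R)$, then $\hat\vp(y,t)\geq2\hat\vp(0,t/2)-\hat\vp(-y,0)>\hat\vp(y,0)$, so $(y,t)\in\hat\Omega$. Thus $\hat h$ is locally bounded. Comparing $|\hat\Omega\cap B_C|$ with the measure of its gradient image gives $c_0\leq C$. The gradient image of $S$ contains $\HH\cap B_c$, so $c_0\geq c$. A bounded dilation makes $c_0=1$.

The same bounds hold for all normalized solutions. With Proposition~\ref{prop:reg} and the interior estimates, they give compactness.
\end{proof}

Let $\vp$ be normalized, $x_0\in\partial\Omega\cap B_R$ and $\eta\leq1$. By convexity and \eqref{eq:doubling},
\begin{equation}\label{eq:size}
\Ob\cap B_{c\eta}(x_0)\subset S_\eta(x_0)\subset B_{C\eta^c}(x_0).
\end{equation}
If $x$ lies vertically above $x_0$, a normalized rescaling of height $\delta(x_0,x)$ takes $x$ to a fixed compact part of the positive $t$-axis. Consequently $\vp_t(x)$, $t-h(y)$ and $\delta(x_0,x)$ are bounded by positive powers of one another, and
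\begin{equation}\label{eq:poly}
|D^2\vp|+|(D^2\vp)^{-1}|\leq C\vp_t^{-C}\quad\text{in }\Omega\cap B_R.
\end{equation}

An \emph{approximating sequence} is a sequence of weak solutions $(\vp_j,h_j)$ in balls $B_{R_j}$, with $R_j\to\infty$, that converges locally uniformly to an entire solution. The proofs above use only centered sections whose centers and heights are bounded. Those of $\vp_j$ remain in a bounded set, since otherwise the graph of the limit would contain a line. For the same reason $\vp_j$ is not affine on a long segment meeting a fixed ball. Hence all the above holds for $\vp_j$ on any fixed ball once $j$ is large, and normalized rescalings of $\vp_j$ with heights tending to zero subconverge to entire solutions.

\begin{lem}\label{lem:local}
If $(\vp,h)$ is entire and $h_j\to h$ are convex, there is an approximating sequence $(\vp_j,h_j)\to(\vp,h)$.
\end{lem}
\begin{proof}
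Fix $R$. Let $\mathcal O=\{|\nabla\vp|<R\}\cap B_{R'}$, where $R'$ is so large that $\nabla\vp(\mathcal O\cap\Omega)=\HH\cap B_R$. Let $\Sigma_j$ be the half ball about the origin with $\nu(\Sigma_j)=|\mathcal O\cap\Omega_j|$. Let $\phi_j$ be the Brenier potential sending $\nu|_{\Sigma_j}$ to Lebesgue measure on $\mathcal O\cap\Omega_j$, and put $\vp_j(x)=\sup_{\Sigma_j}(x\cdot p-\phi_j(p))$.

By uniqueness of optimal maps, $\vp_j\to\vp$ in $\mathcal O$ after adding constants. Also $\nu(\partial\vp_j(E))=|E\cap\Omega_j|$ for $E\subset\mathcal O$. On a compact subset of $\mathcal O$ and for large $j$, any $p\in\partial\vp_j(x)$ with $s>0$ lies in $\Sigma_j$. Then $x\in\partial\phi_j(p)\subset\Ob_j$, because $\Ob_j$ is convex. So $\vp_j$ is a weak solution there. Now let $R\to\infty$ and take a diagonal sequence.
\end{proof}

\section{A splitting theorem}\label{sec:split}
We identify $\Ob$ with $\overline\HH$ by the gradient, so that $s=\vp_t$. Then $x$, $p$ and $(y,s)$ are three coordinate systems on $\Omega$. Let $\vp^*$ be the Legendre transform and $\vp^{ij}$ the inverse Hessian. The linearized operator is
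\[L=\vp^{ij}\partial_{x_i}\partial_{x_j}+\frac ks\partial_t=\partial_{x_i}(\vp^{ij}\partial_{x_j})=\vp_{ij}\partial_{p_i}\partial_{p_j}.\]
We have $Ls=0$, $Lt=k/s$ and
\begin{equation}\label{eq:Lformulas}
L(st)=k+2,\qquad L\delta(x_0,\cdot)\leq n+k,\qquad L\delta(\cdot,x_0)=n.
\end{equation}
Call $u$ \emph{admissible} if $Lu\geq0$ in $\Omega$ and one of the following holds.
\begin{enumerate}
\item[(a)] $u$ is $C^1$ in $x$ on $\Ob$, and $u_t\geq0$ on $\partial\Omega$.
\item[(b)] $u$ is $C^1$ in $p$ on $\overline\HH$, and at each $x\in\partial\Omega$ the vector $\nabla_pu$ lies in the tangent cone of $\Ob$.
\end{enumerate}
The concavity of the logarithm and of $\log\det$ gives three examples. If $\tilde\vp$ is a solution on a domain containing $\Omega$, then $\tilde\vp-\vp$ is of type (a). So is a second difference of $\vp$ in a direction $e$ with $\Omega+\R e=\Omega$. A second difference of $\vp^*$ in a horizontal direction is of type (b), by the convexity of $\Omega$.

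The next lemma and proposition hold for normalized solutions, and also for late members of an approximating sequence, with constants depending on the limit.

\begin{lem}\label{lem:layer}
For each $R$ there are $R'$ and $C$ with the following property. Let $u$ be admissible and $\theta>0$. Suppose that $u\leq M$ in $\Ob\cap B_{R'}$, and that $u\leq M'\leq M$ in $\Ob\cap B_{R'}\cap\{s\geq\theta\}$. Then
\[u\leq M'+C\theta(M-M')\quad\text{in }\Ob\cap B_R.\]
\end{lem}
\begin{proof}
We may take $M'=0$ and $M=1$. Fix $x_0\in\Ob\cap B_R$ with $s(x_0)<\theta$. The set $\{\rho(x_0,\cdot)\leq1\}$ lies in a ball $B_{R'}$. On its intersection with $\{s\leq\theta\}$ consider
\[v=C_1\delta+C_2\big(3R'\theta-s(t+2R')\big),\]
where $\delta=\delta(x_0,\cdot)$ in case (a) and $\delta=\delta(\cdot,x_0)$ in case (b). By \eqref{eq:Q} we can choose $C_1$ so that $v\geq u$ where $\rho=1$ or $s=\theta$. By \eqref{eq:Lformulas} we can choose $C_2$ so that $Lv<0$. It remains to exclude a maximum of $u-v$ at a point $x\in\partial\Omega$ with $\rho<1$.

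In case (a), replace $v$ by $v-\eps'(t-R')$ with $\eps'>0$, and let $\eps'\to0$ at the end. Then $u-v$ increases strictly as we move up from $x$. In case (b), at a maximum we would have, for some $\lambda\geq0$,
\[\nabla_pu+C_1(x_0-x)+\big(\lambda+C_2(t+2R')\big)e_n=0.\]
This is impossible, since the first two vectors lie in the tangent cone at $x$ and the third lies in its interior. So $u(x_0)\leq v(x_0)\leq C\theta$.
\end{proof}

\begin{prop}\label{prop:pog}
In $\Omega\cap B_R$ we have $\vp^*_{qq}\leq C|q|^2$ for horizontal $q$. If $\Omega+\R e=\Omega$, then also $\vp_{ee}\leq C|e|^2$.
\end{prop}
\begin{proof}
Let $u\geq0$ be a second difference quotient with small step in one of these unit directions. The translations preserve $s$ or $t-h(y)$, respectively. So \eqref{eq:poly} gives $u\leq Cs^{-C}$ in $\Omega\cap B_{2R}$, independently of the step.

Let $x$ maximize $(2R-|x|)^Nu(x)$, and put $d=2R-|x|$. Let $x_0$ be the boundary point below $x$. Take $\eta=cd^C$, with constants independent of $N$, so small that $S_{C\eta}(x_0)\subset B_{d/4}(x_0)$; this is possible by \eqref{eq:size}. If $x\notin S_\eta(x_0)$, then $u(x)\leq C\eta^{-C}$. Otherwise $u\leq2^Nu(x)$ on $S_{C\eta}(x_0)$. Apply Lemma~\ref{lem:layer} with $\theta=c2^{-N}$ to the normalized rescaling of height $\eta$ at $x_0$. It gives $u(x)\leq C_N\eta^{-C}+u(x)/2$.

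In both cases $u(x)\leq C_Nd^{-C}$ with an exponent independent of $N$. Choose $N$ equal to this exponent, and let the step tend to zero.
\end{proof}

Letting the step tend to zero also shows that the conclusion of Lemma~\ref{lem:layer} holds in $\Omega$ for $u=\vp_{ee}$ and $u=\vp^*_{qq}$.

\begin{theorem}[Splitting]\label{thm:split}
Let $\vp$ be entire, and suppose that $\Omega+\R e=\Omega$ with $e\neq0$. Then $D^2\vp\,e$ is a constant horizontal slope $q$. Hence $\vp-(q\cdot x)^2/(2q\cdot e)$ is affine along the direction $e$, and on $\{q\cdot x=0\}$ a multiple of $\vp$ solves \eqref{eq:main} in dimension $n-1$.
\end{theorem}
\begin{proof}
We may assume that $\vp$ is normalized. For $\eta\geq1$ let $\hat\vp_\eta$ be a normalized rescaling at the origin, with map $\cT_\eta$. Put $e_\eta=\eta^{1/2}\cT_\eta^{-1}e$ and $q_\eta=\eta^{-1/2}\cT_\eta^{\sf T}q$. These substitutions preserve $\vp_{ee}$, $\vp^*_{qq}$ and $q\cdot e$.

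The line $\R e_\eta$ lies in the graph of a locally bounded $\hat h$, so its slope is bounded. Hence there is a horizontal $q$ with $q\cdot e=1$ and $|q_\eta||e_\eta|\leq C$. At a fixed interior point of $S_1(0)$, Proposition~\ref{prop:pog} gives $c\leq\vp^*_{qq}\leq C|q_\eta|^2$ and $c\leq\vp_{ee}\leq C|e_\eta|^2$. So $|e_\eta|$ is bounded above and below as $\eta\to\infty$. By Proposition~\ref{prop:pog} again, $M=\sup_\Omega\vp_{ee}$ is finite.

Along a sequence $\eta\to\infty$ we have $\hat\vp_\eta\to\hat\vp$ and $e_\eta\to\hat e\neq0$. Apply Lemma~\ref{lem:layer} to $(\hat\vp_\eta)_{e_\eta e_\eta}$ with $C\theta=1/2$. Its supremum on $B_{R'}\cap\{s\geq\theta\}$ must tend to $M$. So the subsolution $\hat\vp_{\hat e\hat e}$ has an interior maximum and is identically $M$. Therefore
\[\hat\vp(x+\lambda\hat e)=\hat\vp(x)+\lambda\hat\vp_{\hat e}(x)+M\lambda^2/2.\]
This is convex in $x$ and increasing in $t$ for every real $\lambda$. It follows that $D^2\hat\vp\,\hat e$ is a constant horizontal slope $\hat q$, and that $\hat\vp^*_{\hat q\hat q}=\hat q\cdot\hat e=M$.

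Define $q^\eta$ by $(q^\eta)_\eta=\hat q$. Then $q^\eta\cdot e\to M$. By Proposition~\ref{prop:pog} and Lemma~\ref{lem:layer} with $\theta\to0$, we have $\vp^*_{q^\eta q^\eta}\leq M+o(1)$ on $S_\eta(0)$. So at any fixed point of $\Omega$,
\[0\leq D^2\vp^*(q^\eta-D^2\vp\,e,\ q^\eta-D^2\vp\,e)=\vp^*_{q^\eta q^\eta}-2q^\eta\cdot e+\vp_{ee}\leq o(1).\]
Thus $D^2\vp\,e=\lim q^\eta$ is constant and horizontal.
\end{proof}

\section{The linearized equation}\label{sec:linear}
Let $U(y,s)=\min_t(\vp(y,t)-ts)$. Then $U$ is $C^1$ up to $s=0$, and $t=-U_s$. With $G=D_y^2U>0$,
\begin{equation}\label{eq:U}
t_s=-U_{ss}=s^k\det G,\qquad-U_s(y,0)=h(y).
\end{equation}
The matrix $G^{-1}$ is the horizontal block of $D^2\vp^*$. Let $\ba$ be the cofactor matrix of $G$. From now on, norms, gradients and contractions of tensors refer to the metric $D^2\vp=G+t_s\,ds^2$. Integrals and divergences refer to $dx=t_s\,dy\,ds$. Thus
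\[\int|\nabla f|^2=\iint\big(f_s^2+s^k\ba^{ij}f_if_j\big)\,dy\,ds.\]

\subsection{Neumann harmonic functions}
Let $\mathcal W$ be the space of $u\in H^1_{\rm loc}(\Omega)$ for which $u^2+|\nabla u|^2$ is integrable on every bounded subset of $\Omega$. A function $f\in\mathcal W$ is \emph{Neumann harmonic} if $\int\nabla f\cdot\nabla\xi=0$ for all $\xi\in\mathcal W$ with bounded support. The Sobolev inequality in the variable $s$ gives
\begin{equation}\label{eq:thin}
\int_{\{|y|<R,\,s<\theta\}}u^2\leq o(1)\int_{\{|y|<R,\,s<1\}}(u^2+|\nabla u|^2)\quad\text{as }\theta\to0,
\end{equation}
because $t(y,\theta)-h(y)\to0$. This is uniform along an approximating sequence.

\begin{lem}\label{lem:density}
For $s\leq\theta$ we have
\begin{equation}\label{eq:compare}
G^{-1}(y,s)\leq CG^{-1}(y,\theta),\qquad\int_0^\theta s^k\ba(y,s)\,ds\leq C\theta^{k+1}\ba(y,\theta).
\end{equation}
If $u\in\mathcal W$, then $u^\theta(y,s)=u(y,\max\{s,\theta\})$ converges to $u$ in $\mathcal W$ along a sequence $\theta\to0$. In the definition of a Neumann harmonic function it suffices to take $\xi$ smooth in $(y,s)$ up to $s=0$.
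\end{lem}
\begin{proof}
The inequalities \eqref{eq:compare} are invariant under rescaling at the boundary point over $y$. After normalizing so that the point $(y,\theta)$ has height one, they follow from $s^k\ba=t_sG^{-1}$ and Propositions~\ref{prop:compact} and~\ref{prop:pog}.

So the energy of $u^\theta$ in $\{|y|<R,\,s<\theta\}$ is at most $C\theta e(\theta)$, where $e(s)=\int_{|y|<R}s^k\ba^{ij}u_iu_j\,dy$. Since $e$ is integrable, $\liminf_{\theta\to0}\theta e(\theta)=0$. Finally, $u^\theta$ can be approximated by mollification in $(y,s)$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $(\vp_j,h_j)$ and $(\tilde\vp_j,\tilde h_j)$ be approximating sequences with the same limit $\vp$. Suppose that $w_j=(\tilde\vp_j-\vp_j)/\eps_j$ is locally bounded on $\R^n$, and that $(\tilde h_j-h_j)/\eps_j\to0$ locally uniformly. Then a subsequence of $w_j$ converges in $C^\infty_{\rm loc}(\Omega)$ to a Neumann harmonic function $f$. If $f=0$, this subsequence tends to zero locally uniformly on $\R^n$.
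\end{lem}
\begin{proof}
Interior estimates give the convergence. The function $W=(\tilde U_j-U_j)/\eps_j$ lies between the values of $w_j$ at the two points with coordinates $(y,s)$. So it is locally bounded and has the same limit $f$. It solves
\[W_{ss}+s^k\partial_a(\bar\ba^{ab}W_b)=0,\qquad W_s(y,0)=o(1),\]
where $\bar\ba$ is the average of the cofactor matrices along the segment from $U_j$ to $\tilde U_j$. These functions are convex and locally bounded in $y$. Hence $\int_{|y|<R}|\bar\ba|\,dy\leq C$ for each $s\leq R$.

Testing with $\chi^2W$ for a smooth cutoff $\chi$ bounds the energy of $W$. In the weak formulation with a smooth test function, the layer $\{s<\theta\}$ therefore contributes $O(\theta^{1/2})$, uniformly in $j$. So $f$ is Neumann harmonic by Lemma~\ref{lem:density}.

Let $\sigma_j=o(\eps_j)$ bound $|\tilde h_j-h_j|$ on a large ball. There $\tilde\vp_j(\cdot+\sigma_je_n)-\vp_j$ is admissible for $\vp_j$. If $f=0$, Lemma~\ref{lem:layer} gives $\limsup w_j\leq C\theta$ on $\Ob_j\cap B_R$ for every $\theta$. By monotonicity in $t$ the same bound holds below $\Omega_j$. Exchanging the two sequences finishes the proof.
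\end{proof}

\subsection{Models and the iteration}
Write $n=m+l$ and $x=(y'',x')$, with $y''\in\R^m$ and $x'=(y',t)\in\R^l$. Put
\[\alpha=1+\frac l{l+k},\qquad\gamma=\frac1\alpha-\frac12>0.\]
Let $\Phi$ be a solution on a pointed cone $\cC=\{t>h_0(y')\}$ that is homogeneous, necessarily of degree $\alpha$. For a positive definite matrix $A$, the function
\[\Phi_A=\tfrac12Ay''\cdot y''+(\det A)^{-1/(l+k)}\Phi(x')\]
is a solution on $\R^m\times\cC$. We call it, and any rescaling of it at the origin, a \emph{model}. Set
\[\cD_\lambda x=(\lambda^{1/2}y'',\lambda^{1/\alpha}x'),\qquad\cB_\lambda=\cD_\lambda B_1,\qquad\vp_{[\lambda]}=\lambda^{-1}\vp\circ\cD_\lambda.\]
The operation $\vp\mapsto\vp_{[\lambda]}$ preserves the equation and fixes $\Phi_A$. It changes $h$ to
\[h_{[\lambda]}(y)=\lambda^{-1/\alpha}h(\lambda^{1/2}y'',\lambda^{1/\alpha}y'),\]
which is $h(\lambda^{-\gamma}y'',y')$ when $\Omega$ is a cone. In Section~\ref{sec:gap} we prove that every model has the following property.
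\begin{quote}
(L) There is $\vartheta>0$ such that every Neumann harmonic function of $\Phi_I$ with $\sup_{\cB_\lambda}|f|=O(\lambda^{1+\vartheta})$ as $\lambda\to\infty$ is the sum of an affine function of $y$ and $\frac12By''\cdot y''-\frac{\tr B}{l+k}\Phi$, for a symmetric matrix $B$.
\end{quote}
The last expression is the derivative of $\Phi_A$ at $A=I$ in the direction $B$. Given $\Lambda>1$, put $\|w\|=\sup_{1\leq\lambda\leq\Lambda}\lambda^{-1-\vartheta}\sup_{\cB_\lambda}|w|$.

\begin{lem}\label{lem:step}
Assume (L). There are $\sigma\in(0,1)$ and $\Lambda,\eps_0,C>0$ with the following property. Let $\Phi'$ be a homogeneous solution on a cone $\{t>h'(y')\}$. Suppose that $\Phi',h',A$ are within $\eps_0$ of $\Phi,h_0,I$ on the unit ball. Let $(\vp,h)$ be a weak solution in $\cB_\Lambda$ with
\[\|\vp-\Phi'_A\|+\Lambda\sup_{\cB_\Lambda}|h-h'|\leq\eps\leq\eps_0.\]
Then there are $A'$ and an affine function $\ell(y)$, with $|A'-A|+\|\ell\|\leq C\eps$, such that
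\[\|(\vp-\ell)_{[\sigma]}-\Phi'_{A'}\|\leq\eps/2.\]
\end{lem}
\begin{proof}
The functions listed in (L) form a finite dimensional space. So there is $C_1$ such that, if one of them is bounded by $1$ on $\cB_1$ and has coefficients $B,\ell$, then for small $\eps_0$
\[|\Phi'_{A+\eps B}+\eps\ell-\Phi'_A|\leq C_1\eps\lambda\quad\text{on }\cB_\lambda,\ \lambda\geq1.\]
Fix $\sigma$ with $(1+C_1)\sigma^\vartheta\leq1/2$. Suppose that the lemma fails for $\Lambda=j$ and $\eps_0=1/j$, for all $j$.

By Lemma~\ref{lem:diff} and (L), $(\vp-\Phi'_A)/\eps$ subconverges to a function as in (L), with coefficients $B,\ell$. Put $w=\vp-\eps\ell-\Phi'_{A+\eps B}$. By the last assertion of Lemma~\ref{lem:diff}, $|w|\leq\sigma\eps/2$ on $\cB_1$ for large $j$. On $\cB_\lambda$ with $1\leq\lambda\leq\Lambda$ we have $|w|\leq(1+C_1)\eps\lambda^{1+\vartheta}$. These two bounds give $\|w_{[\sigma]}\|\leq\eps/2$, a contradiction.
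\end{proof}

Iterating the lemma gives the following statement, which we call the \emph{descent}. Put $d_i=\sup_{\cB_\Lambda}|h_{[\sigma^i]}-h'|$. If $\|\vp-\Phi'_I\|$ and $\sum_{i\leq i_0}d_i$ are small, then for $i\leq i_0$ there are matrices $A_i$, with $A_0=I$, and affine functions $\ell_i(y)$ such that
\begin{equation}\label{eq:descent}
\|\vp_{[\sigma^i]}-\ell_i-\Phi'_{A_i}\|\leq\eps_i:=2^{-i}\|\vp-\Phi'_I\|+\Lambda\sum_{j\leq i}2^{j-i}d_j,\qquad|A_{i+1}-A_i|\leq C\eps_i.
\end{equation}
If $m=0$ there are no matrices, and it is enough that each $d_i$ be small.

\section{A spectral gap}\label{sec:gap}
\begin{theorem}[Gap]\label{thm:gap}
Let $\Phi$ be a homogeneous solution on a pointed cone, of degree $\alpha$. Every Neumann harmonic function that is homogeneous of degree at most $\alpha$ is an affine function of $y$.
\end{theorem}
In dimension one this is clear, since a Neumann harmonic function then has $f_s=0$. We first show that the gap implies (L). The one dimensional case will then give the boundary regularity needed for the general case.

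\begin{lem}\label{lem:L}
If Theorem~\ref{thm:gap} holds for $\Phi$, then (L) holds for every $m$.
\end{lem}
\begin{proof}
We work first on $\cC$, where $x=x'$. Put $\kappa=\alpha-1$ and $\omega=e^{-\kappa\Phi}$. Homogeneity gives $\Phi^*=\kappa\Phi$. The gradient of this function is the position vector $x$, so $\nabla\omega=-\omega x$. Also $|x|^2=\kappa\alpha\Phi$ in the Hessian metric.

Integrating $\dv(u^2\omega x)$ along rays gives $\int u^2\Phi\omega\leq C\int(u^2+|\nabla u|^2)\omega$. Together with \eqref{eq:thin} and the Rellich theorem, this shows that the form $\int|\nabla u|^2\omega$ has discrete spectrum $a_i$ in $L^2(\omega)$. Let $e_i$ be the eigenfunctions.

Let $f$ be Neumann harmonic with polynomial growth in mean square. Testing with $\omega e_i$ gives $\int(x\cdot Df)e_i\omega=a_i\int fe_i\omega$, and the same holds for each dilate of $f$. Thus the $i$-th coefficient of $f(\lambda x)$ is proportional to $\lambda^{a_i}$. If $f$ grows with exponent $a$, only eigenvalues $a_i\leq a$ occur. Each eigencomponent is then a linear combination of dilates of $f$, so it is Neumann harmonic and homogeneous. Choose $\vartheta<\gamma$ so that $(\alpha,\alpha(1+\vartheta)]$ contains no eigenvalue. This proves (L) for $m=0$, for growth measured in mean square.

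For $m>0$ we have $|\nabla\Phi_I|^2\leq C\Phi_I$. Apply the Caccioppoli inequality, with cutoffs depending on $\Phi_I/\lambda$, to difference quotients in $y''$. It shows that each $y''$-derivative of $f$ is Neumann harmonic, and that each differentiation lowers the mean square growth on $\cB_\lambda$ by $\lambda^{1/2}$. So derivatives of high order vanish, and $f$ is a polynomial in $y''$, of some degree $j$.

The leading coefficients are Neumann harmonic on $\cC$, with growth $\lambda^{1+\vartheta-j/2}$. They vanish if $j\geq3$. They are constant if $j=1,2$, because $1/2+\vartheta<1/\alpha$. Subtracting the functions listed in (L) lowers $j$ to zero, and the case $m=0$ applies.
\end{proof}

\subsection{Smooth boundaries}
\begin{lem}\label{lem:smooth}
Let $\vp$ be a late member of an approximating sequence, and suppose that its boundary function $h$ is smooth. Then, on a given ball, all $y$-derivatives of $U$ and of any Neumann harmonic function are continuous up to $s=0$, and $G$ is positive definite there.
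\end{lem}
\begin{proof}
Take normalized rescalings at a boundary point, with $\eta\to0$, and write $\cT(y,t)=(Py,rt+b\cdot y)$. Proposition~\ref{prop:pog} gives $G\geq c$, so $\|P\|\leq C\eta^{1/2}$. By \eqref{eq:vol}, $r^{k+2}\geq c\eta^{k+1}$. Hence $D^2\hat h=r^{-1}P^{\sf T}D^2h\,P\to0$, and any limit is a solution on a half-space. By Theorem~\ref{thm:split} it is a model with $l=1$, for which (L) is known.

So after one fixed rescaling we may assume that $\vp$ is as close to $\Phi_I$ as we like, that $\nabla h(0)=0$, and that $D^2h$ is as small as we like. The same is true at nearby boundary points after a translation and a shear. Since $h_{[\lambda]}=O(\lambda^{1-1/\alpha})$, the errors in \eqref{eq:descent} decay geometrically. Interior estimates at each scale now show that $G$ is positive definite and H\"older continuous up to $s=0$.

Put $z=\frac2{k+2}s^{(k+2)/2}$ and $a=k/(k+2)$. The energy becomes a multiple of
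\[\iint z^a(f_z^2+\ba^{ij}f_if_j)\,dy\,dz.\]
We use the following estimate \cite[Theorem 1.1]{TTV}. Let $a>-1$, let $\mathbf A$ be uniformly elliptic, and let $\mathbf A,\mathbf F\in C^\varsigma$. A finite energy solution of $\dv(z^a(\mathbf ADw-\mathbf F))=0$ in a half ball, with zero conormal flux on $z=0$, is $C^{1,\varsigma}$ up to the flat boundary, with the corresponding estimate.

Apply this with constant coefficients to $y$-derivatives, and then freeze coefficients. For $w_{ss}+s^k\ba^{ij}w_{ij}=s^kF$ with $w_s(y,0)=0$ and $\ba\in C^\varsigma$, we obtain the local a priori estimate
\[\|D_y^2w\|_{C^\varsigma}\leq C(\|w\|_{L^\infty}+\|F\|_{C^\varsigma}).\]
It applies to $y$-difference quotients of $U+sh$, and then to those of its successive $y$-derivatives. So $U$ is smooth in $y$ up to $s=0$. The assertion on Neumann harmonic functions follows by differentiating their equation in $y$ in divergence form.
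\end{proof}

\subsection{A third order identity}
Let $\vp$ be any smooth solution, and let $Lf=0$. All derivatives below are taken in the $x$ coordinates, and we compute at a point where $D^2\vp=I$. Put
\[Y=Df,\quad T=D^2f,\quad F=D^3f,\quad c_{ija}=\partial_a\vp^{ij}=-\vp_{ija},\quad\beta=D\log s,\quad\psi=f_t/s=\beta\cdot Y.\]
We write $(cY)_{ij}=c_{ija}Y_a$ and $(c:T)_a=c_{ija}T_{ij}$. Define the vector fields
\[X_1=TY,\qquad X_2=(cY)Y,\qquad X_3=\tfrac12\nabla|T|^2+T(c:T)-\tfrac12\,c:T^2-\tfrac k2\psi^2\beta.\]

\begin{prop}\label{prop:identity}
We have
\[\dv X_1=|T|^2+k\psi^2,\qquad\dv X_2=|cY|^2+2Y\cdot(c:T)-k\psi^2,\qquad\dv X_3=\cS,\]
where, in a frame in which $T$ is diagonal with eigenvalues $\lambda_i$,
\[\cS=\sum_{i,j,a}\Big(F_{ija}+\frac{\lambda_i+\lambda_j+\lambda_a}3c_{ija}\Big)^2+\frac1{12}\sum_{i,j,a}c_{ija}^2(\lambda_i-\lambda_j)^2+\frac{3k}2|\nabla\psi|^2.\]
Moreover, with $\Xi_a=\sum_ic_{iia}(\lambda_i-\lambda_a)^2$,
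\begin{gather}
X_3=\tfrac12\nabla|T|^2+\tfrac k2(T+\psi)\nabla\psi-\tfrac12\Xi,\label{eq:X3}\\
|X_3|\leq C(|T|+|\psi|)\sqrt\cS,\qquad|\nabla|T||^2+|\nabla\psi|^2\leq C\cS.\label{eq:X3bound}
\end{gather}
\end{prop}
\begin{proof}
Differentiate the equation for $\vp$ once, and the equation $\log\det D^2\vp^*=k\log s$ twice. Together with the definition of $\beta$, this gives
\[c_{iia}=k\beta_a,\qquad L\vp^{ij}=c_{iab}c_{jab}-k\beta_i\beta_j,\qquad\partial_j\beta_i=-c_{ija}\beta_a-\beta_i\beta_j.\]
As a vector field, $\beta=e_n/s$. So $\dv\beta=-|\beta|^2$, and for any function $v$,
\[\partial_jLv=L\partial_jv+c_{jab}v_{ab}-k\beta_j\,\beta\cdot Dv.\]
Let $M^{ij}=\vp^{ia}T_{ab}\vp^{bj}$. From $Lf=0$ we get
\begin{gather*}
\tr T=-k\psi,\qquad\nabla\psi=T\beta-\psi\beta,\qquad LY=-c:T+k\psi\beta,\qquad\partial_jM^{ij}=k\psi\beta_i,\\
LT_{ij}=-\partial_j(c:T)_i+k\partial_j(\psi\beta_i)-c_{jab}F_{abi}+k\beta_j(T\beta)_i.
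\end{gather*}
The formulas for $X_1$ and $X_2$ follow at once.

Put $E=\sum c_{ija}F_{ija}\lambda_i$, and let $(F:T)_a=F_{ija}T_{ij}$. Then
\begin{align*}
\dv(F:T)&=|F|^2+2E+M^{ij}LT_{ij},\\
M^{ij}LT_{ij}&=-M^{ij}\partial_j(c:T)_i-k\psi\,\beta\cdot(c:T)-E+2k\,T\beta\cdot\nabla\psi,\\
\dv(T(c:T))&=M^{ij}\partial_j(c:T)_i+k\psi\,\beta\cdot(c:T),\\
\dv(c:T^2)&=\textstyle\sum c_{ija}^2(\lambda_i^2+\lambda_i\lambda_j)+2E-k|T\beta|^2,\\
\dv(\psi^2\beta)&=2\psi\,\beta\cdot\nabla\psi-\psi^2|\beta|^2.
\end{align*}
Since $\frac12\nabla|T|^2=F:T+c:T^2$, we have $X_3=F:T+T(c:T)+\frac12c:T^2-\frac k2\psi^2\beta$. Add the identities and substitute $T\beta=\nabla\psi+\psi\beta$. The result is
\[\dv X_3=|F|^2+2E+\frac12\sum c_{ija}^2(\lambda_i^2+\lambda_i\lambda_j)+\frac{3k}2|\nabla\psi|^2.\]
Completing the square, using the symmetry of $c$ and $F$, gives $\cS$.

Formula \eqref{eq:X3} follows from $2\lambda_i\lambda_a-\lambda_i^2=\lambda_a^2-(\lambda_i-\lambda_a)^2$ and $(\lambda_a-\psi)\beta_a=\partial_a\psi$. Finally $\frac12\partial_a|T|^2=\sum_i\lambda_i(F_{iia}+c_{iia}\lambda_i)$, and each bracket is bounded by $C\sqrt\cS$. This gives \eqref{eq:X3bound}.
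\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
Here $\vp=\Phi$ and $n=l$. Let $\chi\geq0$ be a Lipschitz function of $(y,s)$ with compact support, independent of $s$ for small $s$. By Proposition~\ref{prop:pog}, $|\nabla\chi|$ is bounded.

\begin{claim}\label{claim:boundary}
For every Neumann harmonic $f$, the functions $|T|^2,\psi^2,|cY|^2,\cS$ are integrable on bounded sets, and
\begin{equation}\label{eq:ineq}
\int\chi\dv X_i\leq-\int X_i\cdot\nabla\chi\qquad(i=1,2,3),
\end{equation}
with equality for $i=1$.
\end{claim}
\begin{proof}
First consider instead a solution with smooth $h$, as in Lemma~\ref{lem:smooth}. We compute the limit of the upward flux through a level set of $s$. Per unit of $dy$, this flux is $\sqrt{t_s}\,X^\perp$, where $\perp$ denotes the component along the unit normal $t_s^{-1/2}\partial_s$. A prime will denote the tangential part of a tensor.

The Neumann condition gives
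\[\psi=\frac{f_s}{st_s}=-\frac1{\det G}\int_0^1\lambda^k(\ba^{ij}f_{ij})(y,\lambda s)\,d\lambda.\]
So $\psi$ and its $y$-derivatives are $C^1$ in $s$ up to $s=0$. Put $Z=D_y^2t=-G_s$, which tends to $D^2h\geq0$, and put $\hat T=T-\psi$. We have $|\beta|=1/(s\sqrt{t_s})$ and $\hat T\beta=\nabla\psi$. Therefore
\begin{gather*}
T'=D_y^2f-s\psi Z,\qquad\hat T_{\perp\perp}=s\psi_s,\qquad\hat T'_{\perp}=s\sqrt{t_s}\,D_y\psi,\qquad Y^\perp=s\sqrt{t_s}\,\psi,\\
\sqrt{t_s}\,c'_\perp=Z,\qquad\sqrt{t_s}\,c_{\perp\perp\perp}=k/s-\tr Z.
\end{gather*}
The remaining components of $c$ are bounded. It follows that
\[\sqrt{t_s}\,X_1^\perp=o(1),\qquad\sqrt{t_s}\,X_2^\perp=Z(Y',Y')+o(1).\]

For $X_3$ we use \eqref{eq:X3}. We have $\partial_sT'=-\psi Z+o(1)$ and $T_{\perp\perp}=-k\psi-\tr T'$, so
\begin{align*}
\tfrac12\partial_s|T|^2&=Z:T'^2-\psi\,Z:T'+\psi\big({-k\psi_s}-Z:T'+\psi\tr Z\big)+o(1)\\
&=Z:\hat T'^2-k\psi\psi_s+o(1).
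\end{align*}
The second term of \eqref{eq:X3} contributes $k\psi\psi_s+o(1)$. Since $\Xi=c:\hat T^2-2\hat T(c:\hat T)+k\hat T^2\beta$, we have $\sqrt{t_s}\,\Xi^\perp=Z:\hat T'^2+o(1)$. Altogether,
\[\sqrt{t_s}\,X_3^\perp\longrightarrow\tfrac12D^2h:\hat T'^2\geq0.\]

Integrate over $\{s>\theta\}$ with the cutoff $\chi^2$, and let $\theta\to0$. Use the Cauchy-Schwarz inequality and \eqref{eq:X3bound}, for $i=1,2,3$ in turn. This bounds the local integrals of $|T|^2+\psi^2$, $|cY|^2$ and $\cS$ by the energy of $f$ on a larger set. The bounds depend on the solution only through Proposition~\ref{prop:pog}. It also proves \eqref{eq:ineq} in this case.

Now return to $\Phi$. Mollify $h$ and take an approximating sequence $\vp_j\to\Phi$ from Lemma~\ref{lem:local}. On a large cylinder $\{|y|<R,\,s<R\}$, let $f_j$ minimize the energy of $\vp_j$ among functions equal to $f^{\theta_j}$ on the top and the side. By Lemma~\ref{lem:density} we can let $\theta_j\to0$ so slowly that the upper limit of these minima is at most the energy of $f$. A limit of $f_j$ has the boundary values of $f$ and no larger energy. Since $f$ is Neumann harmonic, it is the unique minimizer. So $f_j\to f$ smoothly in the interior.

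The bounds just proved are uniform in $j$. We also have $|\nabla|Y||\leq|T|+|cY|$. By \eqref{eq:X3bound} and \eqref{eq:thin}, the integrals of $|Y|^2$, $|T|^2$ and $\psi^2$ over $\{s<\theta\}$ are uniformly small. So every term in \eqref{eq:ineq} converges, except those containing $|cY|^2$ and $\cS$. To these we apply Fatou's lemma.
\end{proof}

Let $f$ be homogeneous of degree $1+\mu$, with $\mu\leq\kappa=n/(n+k)$. By \eqref{eq:compare}, truncations of $\omega=e^{-\kappa\Phi}$ in the variable $s$ have locally bounded gradients, uniformly in the truncation. The integrands are homogeneous, so dominated convergence allows us to take $\chi=\omega$ in \eqref{eq:ineq}. Write $\langle u\rangle=\int u\omega$, and recall that $\nabla\omega=-\omega x$. Homogeneity gives
\[Tx=\mu Y,\qquad c_{ija}x_a=(1-\kappa)\delta_{ij},\qquad\beta\cdot x=\kappa,\qquad\tfrac12x\cdot\nabla|T|^2=(\mu-\kappa)|T|^2.\]
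The three statements in \eqref{eq:ineq} become
\begin{align}
\langle|T|^2+k\psi^2\rangle&=\mu\langle|Y|^2\rangle,\label{eq:I}\\
2\langle Y\cdot(c:T)\rangle&\leq\langle(1-\kappa)|Y|^2+k\psi^2-|cY|^2\rangle,\label{eq:II}\\
\langle\cS\rangle&\leq\Big(\mu-\kappa-\frac{1-\kappa}2\Big)\langle|T|^2\rangle+\mu\langle Y\cdot(c:T)\rangle-\frac{k\kappa}2\langle\psi^2\rangle.\label{eq:III}
\end{align}
If $\mu<0$, then $f$ is constant by \eqref{eq:I}. If $\mu\geq0$, substitute \eqref{eq:II} and \eqref{eq:I} into \eqref{eq:III} to get
\[\langle\cS\rangle\leq(\mu-\kappa)\langle|T|^2\rangle+\frac k2(1-2\kappa+\mu)\langle\psi^2\rangle-\frac\mu2\langle|cY|^2\rangle.\]
Since $\tr(cY)=k\psi=-\tr T$, both $|cY|^2$ and $|T|^2$ are at least $k^2\psi^2/n=k\frac{1-\kappa}\kappa\psi^2$. Hence
\[\langle\cS\rangle\leq(\mu-\kappa)\Big\langle|T|^2-\frac{k(1-2\kappa)}{2\kappa}\psi^2\Big\rangle\leq\frac{\mu-\kappa}2\langle|T|^2\rangle.\]

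If $\mu<\kappa$, then $T=0$ and $\psi=0$, so $f$ is an affine function of $y$. If $\mu=\kappa$, then $\cS=0$ and $\psi$ is constant. Thus $f-\psi\Phi$ is a smooth function of $y\in\R^{n-1}$ alone, homogeneous of degree $\alpha\in(1,2)$. It must vanish. As $L\Phi=n+k\neq0$, we get $f=0$. \qed

\section{The classification}\label{sec:class}
In this section $\Omega$ is a cone. We always subtract the tangent plane of a solution at the vertex. By Theorem~\ref{thm:gap} and Lemma~\ref{lem:L}, the descent is now available for every model.

\subsection{Pointed cones}
In this subsection $\kappa=n/(n+k)$ and $\alpha=1+\kappa$. We begin with a form of the monotonicity formula of \cite{CT}. Let $\rho=x\cdot p$, let $\zeta\geq0$ be a nonincreasing smooth cutoff with $\zeta(0)=1$, and put $\zeta_r=\zeta(\cdot/r)$. Integrating along rays of $\Omega$ and of $\HH$ gives
\begin{align*}
\int n\zeta_r(\rho)+\zeta_r'(\rho)\big(\rho+D^2\vp(x,x)\big)&=0,\\
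\int(n+k)\zeta_r(\rho)+\zeta_r'(\rho)\big(\rho+D^2\vp^*(p,p)\big)&=0.
\end{align*}
Multiply these by $1/\kappa$ and $\kappa$ and add. For $I(r)=r^{-n/\alpha}\int\zeta_r(\rho)$ we find
\begin{equation}\label{eq:mono}
rI'(r)=\alpha^{-2}r^{-n/\alpha}\int\zeta_r'(\rho)\,|D^2\vp\,x-\kappa p|^2\leq0.
\end{equation}
The derivative vanishes identically only if $\vp$ is homogeneous of degree $\alpha$. The formula also holds, for small $r$, for late members of an approximating sequence.

A \emph{blow-down} of $\vp$ is an entire solution that is a limit of rescalings at the vertex with heights tending to infinity.

\begin{prop}\label{prop:pointed}
Let $\Omega$ be pointed.
\begin{enumerate}
\item If $\vp$ is entire, or a late member of an approximating sequence, then $\lambda^{-\alpha}\vp(\lambda x)$ subconverges as $\lambda\to0$ to a homogeneous solution.
\item If $\vp$ is entire and all its blow-downs have pointed domains, then $\vp$ is homogeneous.
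\item There is exactly one homogeneous solution on $\Omega$, and it depends continuously on $h$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cT$ be a normalizing map at height $\eta$. The rescaled cone satisfies $|\hat h|\leq C|y|$, while $h(y)+h(-y)\geq c|y|$. It follows that $\|\cT\|\leq Cr$. If the rescaled cones are uniformly pointed, then also $\|\cT^{-1}\|\leq C/r$. Moreover $I(\eta)$ is comparable to $\eta^{-n/\alpha}|\det\cT|$.

For (1), \eqref{eq:mono} gives $|\det\cT|\geq c\eta^{n/\alpha}$ for small $\eta$. By \eqref{eq:vol}, $r\leq C\eta^{1/\alpha}$. So $\eta^{-1/\alpha}\cT$ and its inverse are bounded. The dilates therefore subconverge, and the limit has constant $I$.

In (2), $|\det\cT|$ is comparable to $r^n$ for large $\eta$, so $r$ is comparable to $\eta^{1/\alpha}$. As before, $\vp_{[R_j]}$ converges to a homogeneous solution $\Phi$ along some sequence $R_j\to\infty$. Apply the descent to $\vp_{[R_j]}$, with $m=0$ and $d_i=0$, and let $j\to\infty$. It shows that $\vp-\Phi$ is affine, hence zero.

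For existence in (3), apply Lemma~\ref{lem:local} to a model on a half-space, with $h_j=h/j$. Then use (1) and a linear change of variables.

For uniqueness, put $h^\theta=(1-\theta)h+\theta|y|$ for $0\leq\theta\leq1$. Let $\mathcal H$ be the set of pairs $(\theta,\Phi)$ with $\Phi$ a homogeneous solution for $h^\theta$. We show that $\mathcal H\to[0,1]$ is a finite covering.

The set $\mathcal H$ is compact. Indeed a limit of normalized rescalings of its elements is homogeneous of degree $\alpha\neq2$. By Theorem~\ref{thm:split} the limit cone is pointed, so the normalizing maps at height one and their inverses are bounded. The same argument gives the continuity asserted in (3), once uniqueness is known.

The projection is locally injective. Otherwise we divide the difference of two converging sequences by its supremum on $B_1$. Lemma~\ref{lem:diff} then gives a nonzero Neumann harmonic function of degree $\alpha$, contrary to Theorem~\ref{thm:gap}.

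The projection is open. Given $(\theta,\Phi)\in\mathcal H$ and $\theta_j\to\theta$, take $\vp_j\to\Phi$ from Lemma~\ref{lem:local}. The descent with $m=0$ shows that $\vp_j$ stays $o(1)$-close to $\Phi$ at all smaller scales. By (1) we obtain homogeneous solutions for $h^{\theta_j}$ that converge to $\Phi$.

It remains to prove uniqueness for $h=|y|$. The case $n=1$ is explicit. If $n=2$, equation \eqref{eq:U} is linear, so two solutions would be joined by a segment of solutions, contrary to finiteness. If $n\geq3$, the finite set of solutions is fixed pointwise by the connected group $SO(n-1)$. So all solutions are radial in $y$.

Let $U_1,U_2$ be two of them. With $a=2(n-1)/(n-2)$, the function $U_2^\lambda=\lambda^{-a}U_2(\lambda y,s)$ solves \eqref{eq:U} for $h=\lambda^{1-a}|y|$. Since $U_i(0,1)<0$, we can choose $\lambda$ so that $W=U_1-U_2^\lambda$ vanishes on the axis $y=0$. If $W\not\equiv0$, analyticity gives $W=b(s)|y|^{2j}+O(|y|^{2j+2})$ with $j\geq1$ and $b\not\equiv0$. But $W_{ss}+s^k\bar\ba^{ij}W_{ij}=0$, and $\bar\ba$ is a positive multiple of the identity on the axis. The term of order $|y|^{2j-2}$ cannot cancel. So $W=0$, and then $\lambda=1$.
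\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We say that $\vp$ is \emph{asymptotic to a model} if, after one rescaling, $h(0,y')$ defines a pointed cone with homogeneous solution $\Phi$, and
\begin{equation}\label{eq:asym}
\sup_{\cB_\eta}|\vp-\Phi_I|=O(\eta^b)\quad\text{as }\eta\to\infty,\text{ for some }b<1.
\end{equation}
In that case $\lambda^{-2}\vp(\lambda x)\to Q=\frac12|y''|^2$, and parts (1) and (3) of the theorem hold. The form $Q$ and the cone determine the model, up to the choice of a complement of $\ker Q\times\R$. Changing the complement replaces $x'$ by $x'+By''$, which changes $\Phi$ by $O(\eta^{1-\gamma})$ on $\cB_\eta$. So the theorem follows from the three claims below.

To prove \eqref{eq:asym}, it suffices to find affine functions $\ell_\eta(y)$ with
\begin{equation}\label{eq:asym2}
\sup_{\cB_\eta}|\vp-\ell_\eta-\Phi_I|=O(\eta^{1-\gamma}).
\end{equation}
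Indeed, affine functions grow at most like $\eta^{1/\alpha}$ on $\cB_\eta$. Summing the dyadic differences of $\ell_\eta$ gives \eqref{eq:asym} for any $b>\max\{1-\gamma,1/\alpha\}$.

\begin{claim}\label{claim:exist}
Every form $Q$ as in the theorem comes from a solution that is asymptotic to a model.
\end{claim}
\begin{proof}
Choose coordinates in which $Q=\frac12|y''|^2$. By the hypothesis on $Q$, the cone of $h'=h(0,\cdot)$ is pointed. Also $|h_{[\eta]}-h'|\leq C\eta^{-\gamma}$ on $\cB_\Lambda$. Let $R_j=\sigma^{-j}$. Lemma~\ref{lem:local} gives weak solutions $\vp_j$ for $h$ such that $(\vp_j)_{[R_j]}\to\Phi_I$.

Apply the descent from the scale $R_j$ down to a large fixed scale $R_0$. The sum of the $d_i$ is $O(R_0^{-\gamma})$, so this is allowed. At each intermediate scale $\eta$, both the error in \eqref{eq:descent} and $|A_i-I|$ are at most $C\eta^{-\gamma}+o(1)$ as $j\to\infty$. Subtract the affine function obtained at the scale $R_0$. A subsequence then converges to an entire solution satisfying \eqref{eq:asym2}.
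\end{proof}

\begin{claim}\label{claim:asym}
Every solution is asymptotic to a model.
\end{claim}
\begin{proof}
Let $m$ be the largest dimension of a linear subspace contained in the closed domain of some blow-down. If $m=0$, use Proposition~\ref{prop:pointed}(2). Assume that $m>0$.

A blow-down that attains $m$ is, by Theorem~\ref{thm:split}, the sum of a quadratic form and a solution $\tilde\vp$ on a pointed cone. Its own blow-downs are blow-downs of $\vp$. By the maximality of $m$, all blow-downs of $\tilde\vp$ have pointed domains, so $\tilde\vp$ is homogeneous. Thus \emph{every blow-down that attains $m$ is a model}.

Put $g(y)=\vp(y,h(y))$, and define $r_\eta$ by $\vp(0,r_\eta)=\eta$. We measure flatness at height $\eta$ by
\[\Theta(\eta)=\min_{\dim V=m}\ \max\left\{\frac{h(y)+h(-y)}{r_\eta}:y\in V,\ g(y)\leq\eta\right\},\]
where $V$ runs over subspaces of $\R^{n-1}$. This is invariant under rescaling, and $\liminf_{\eta\to\infty}\Theta=0$. By convexity, $\Theta\leq2\Theta(\eta)$ on $[\eta,2\eta]$.

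Suppose that $\eta_j\to\infty$ and $\Theta(\eta_j)\to0$. The normalized rescalings subconverge to a model, and the minimizing subspaces converge to its flat directions. For the model, $g$ is quadratic in these directions and $r_2=2^{1/\alpha}r_1$. Hence $\Theta(2\eta_j)\leq(2^{-\gamma}+o(1))\Theta(\eta_j)$. Consequently
\begin{equation}\label{eq:contract}
\Theta(2\eta)\leq2^{-\gamma/2}\Theta(\eta)\quad\text{whenever $\eta$ is large and $\Theta(\eta)$ is small},
\end{equation}
and so $\Theta(\eta)\to0$ as $\eta\to\infty$.

Choose rescalings $(\vp_j,h_j)$ of heights $R_j\to\infty$ that converge to a model $\Phi_I$. Approximate the seminorm $h_j(y)+h_j(-y)$ by a Euclidean seminorm, within a factor depending on $n$. Diagonalize the latter by a rotation close to the identity, so that its $m$ smallest singular values belong to the $y''$ directions. Let $\mu_j\to0$ be the largest of these. After a small shear, $|h_j(y'',0)|\leq C\mu_j|y''|$.

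Let $\Phi^j$ be the homogeneous solution for $h_j'=h_j(0,\cdot)$. Then $\Phi^j\to\Phi$ by Proposition~\ref{prop:pointed}(3). By the subadditivity of $h_j$,
\[|(h_j)_{[\lambda]}-h_j'|\leq C\mu_j\lambda^{-\gamma}\quad\text{on }\cB_\Lambda.\]
So the descent, with $\Phi'=\Phi^j$, continues as long as $\mu_j\lambda^{-\gamma}$ is less than a small constant $\eps_*$. In this range $(\vp_j)_{[\lambda]}$ is close to $\Phi_I$. Its coordinates then differ from normalized ones by a bounded map, so $\Theta(\lambda R_j)$ is comparable to $\mu_j\lambda^{-\gamma}$.

Since $\Theta\to0$, there is $R_0$ with $\Theta\ll\eps_*$ on $[R_0,\infty)$. Therefore, for all large $j$, the descent reaches a height in $[R_0,R_0/\sigma]$. At that height the coordinate maps and their inverses are bounded independently of $j$, so they subconverge. At a height $\eta$ times larger, the error in \eqref{eq:descent} and $|A_i-I|$ are at most $C\eta^{-\gamma}+o(1)$. In the limit we obtain \eqref{eq:asym2}.
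\end{proof}

\begin{claim}
Two solutions on $\Omega$ that satisfy \eqref{eq:asym} with the same model differ by an affine function of $y$.
\end{claim}
\begin{proof}
Let $w$ be their difference. Put $e(\eta)=\inf_\ell\sup_{\cB_\eta}|w-\ell|$, where $\ell$ runs over affine functions of $y$. Fix $b'<1$ larger than $b$ and $1/\alpha$, so that $e(\eta)=o(\eta^{b'})$. If $e\not\equiv0$, there are $\eta_j\to\infty$ with $e(\eta_j)>0$ and
\[e(\lambda\eta_j)\leq2\lambda^{b'}e(\eta_j)\quad\text{for all }\lambda\geq1.\]
Let $\ell_j$ attain $e(\eta_j)$. Comparing the best affine approximations at dyadic scales gives $|w-\ell_j|\leq C\lambda^{b'}e(\eta_j)$ on $\cB_{\lambda\eta_j}$.

At the scales $\eta_j$ both solutions converge to $\Phi_I$. By Lemma~\ref{lem:diff}, $(w-\ell_j)\circ\cD_{\eta_j}/e(\eta_j)$ subconverges to a Neumann harmonic function of growth $\lambda^{b'}$. By (L) this is an affine function of $y$. Subtract it and apply the last assertion of Lemma~\ref{lem:diff}. We get $e(\eta_j)=o(e(\eta_j))$, a contradiction.
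\end{proof}
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Relationship to complete Calabi-Yau metrics}\label{sec:CY}
The strategy proposed in \cite{CL,CTY} is inductive. Near an intersection of some components of the divisor, the metric should be modelled on a complete Calabi-Yau metric on that intersection. At the level of the ansatz, this asks for an expansion of $\vp_{l,k}$ near each face of the orthant in terms of the solutions with fewer variables. This is what Theorem~\ref{thm:boundary} provides.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Assume that $x_0=0$ and subtract the tangent plane. Consider the limits of rescalings with heights tending to zero. Their domains are cones, and a blow-down of such a limit is again such a limit. Let $m_*\geq m$ be the largest dimension of a subspace contained in one of their closed domains. As in Claim~\ref{claim:asym}, every limit that attains $m_*$ is a model.

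We show that $m_*=m$; we may assume that $m_*>0$. Define $\Theta$ as before, using $m_*$ and the tangent cone at $x_0$. The proof of \eqref{eq:contract} shows that the same inequality holds whenever $\eta$ and $\Theta(\eta)$ are both small. There are heights $\eta_j\to0$ with $\Theta(\eta_j)\to0$. Iterating upwards from them, we find that $\Theta$ vanishes at a fixed positive height. So the closed tangent cone contains a subspace of dimension $m_*$, and $m_*=m$.

Hence, at some small height, $\vp$ is as close as we like to a model on its own cone, in coordinates that preserve the subspace $\R^m$. Apply the descent with all $d_i=0$. The errors decay like $2^{-i}$, so the matrices and the affine functions converge at a geometric rate. This gives the expansion with $Q(y''+By')$ in place of $Q(y'')$, for some linear map $B$. The difference is $O(\eta^{1/2+1/\alpha})$ on $\cB_\eta$, and can be absorbed in the error after decreasing $\vartheta$.
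\end{proof}

Take $\vp=\vp_{l,k}$, and a point of the orthant at which exactly $j$ coordinates vanish. The theorem says that $\vp_{l,k}$ is there the sum of its tangent plane, a positive definite form in the other $l-j$ coordinates, and a multiple of $\vp_{j,k}$, up to an error of higher order. The case $j=1$ is the expansion obtained in \cite{CTY}.

\begin{remark}
In the generalized Calabi ansatz, the variables $y$ correspond to the logarithms of the moduli of the invertible regular functions on the complement of the divisor. A positive definite $Q$ is then a flat metric on a torus $(\mathbb C^*)^{l-1}$, and part (3) of Theorem~\ref{thm:main} describes a fibration over this torus with Tian-Yau asymptotics along the fibers. This suggests that the complement carries a family of complete Calabi-Yau metrics indexed by all nonnegative forms $Q$, with volume growth depending on the rank of $Q$. We do not construct such metrics here.
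\end{remark}

\end{document}
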